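\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\be}{\bm{e}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bmm}{\bm{m}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\bde}{\bm{\delta}}
\newcommand{\bze}{\bm{\zeta}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Feasibility and Minimum Heat of Multicomponent Distillation Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
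\maketitle

\begin{abstract}
Two basic questions in distillation are which separations of a mixture can be carried out at a single pressure, and how much heat they need. The known answers concern particular families of columns. They leave a gap to the bound given by the second law of thermodynamics, and it has been unclear whether heat exchange inside the plant can close it. This paper answers both questions for arbitrary finite networks of equilibrium stages, under nondegeneracy conditions on the residue curves. First, we show that every separation is feasible, including those that cross curved distillation boundaries. Second, we show that for three or more components the infimum of the external heat equals the thermodynamic bound between the lowest and highest boiling points. No compressor or pressure change is needed. The proof prices streams and heat by duality, and shows that curvature forces all prices to be combinations of mass, enthalpy, and entropy. Third, we apply the results to ideal multicomponent, binary, and azeotropic mixtures. For an ideal feed $\bz$ with $n\ge3$ components, the minimum heat for complete separation is $-\sum_i z_i\ln z_i/\ln(\alpha_1/\alpha_n)$ latent heats per mole. This can be smaller than the duty of the Petlyuk arrangement by an arbitrarily large factor.
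\end{abstract}

\begin{IEEEkeywords}
Distillation networks; heat integration; minimum energy; second law; duality; residue curves; azeotropes.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{D}{istillation} separates a mixture by repeated boiling and condensation. Given feeds and desired products, which together form a \emph{task} $\tau$, the synthesis problem is
\begin{subequations}
\label{prob}
\begin{align}
\underset{\text{networks}}{\text{minimize}}&\quad \text{heat supplied from outside}\\
\text{subject to}&\quad \text{the network performs }\tau.
\end{align}
\end{subequations}
Here a network is any finite arrangement of equilibrium stages at one pressure. Streams may be split, mixed, and recycled, and a stage may pass heat to any colder stage. We write $Q(\tau)$ for the infimum in \eqref{prob}.

Let $\Delta H$ and $\Delta S$ be the enthalpy and entropy of the products minus those of the feeds. Let $T_{\min}$ and $T_{\max}$ be the extreme boiling temperatures of the mixture. The first and second laws give $Q(\tau)\ge Q_{\rm th}(\tau)$, where
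\begin{equation}
\label{Qth}
Q_{\rm th}(\tau)=\max\left\{0,\ \Delta H,\ \frac{\Delta H-T_{\min}\Delta S}{1-T_{\min}/T_{\max}}\right\}.
\end{equation}

The classical upper bounds concern ideal mixtures. Underwood \cite{underwood} found the minimum boil-up of a single column. Petlyuk, Platonov, and Slavinskii \cite{petlyuk} introduced fully thermally coupled columns, and Fidkowski and Kr\'olikowski \cite{fidkowski} showed that these are the best of the standard ternary designs. Halvorsen and Skogestad \cite{halvorsen} computed their duty for any number of components. They conjectured that it is the least possible when the column sections are adiabatic and there is no internal heat exchange. Large finite families of configurations can now be searched by global optimization \cite{gooty}.

Much less is known once heat exchange is allowed. Reversible column models \cite{fonyo,thesis} take in and give out heat over a whole range of temperatures. Turning this heat profile into the value \eqref{Qth} calls for ideal heat pumps, which are not among the units in \eqref{prob}. Direct exchange between column sections recovers part of the difference \cite{thesis}. The formulation closest to ours is that of Drake and Manousiouthakis \cite{drake}, who write utility minimization over distillation networks as an infinite linear program and solve finite approximations of it. To the best of our knowledge, the value of \eqref{prob} has remained undetermined even for an ideal ternary mixture.

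For azeotropic mixtures, even feasibility is in question. Doherty and Caldarola \cite{doherty} showed that recycling does not overcome a straight distillation boundary, and derived rules for choosing entrainers. Curved boundaries can be crossed by particular columns and flowsheets \cite{laroche,wahnschafft}. These works do not describe what an arbitrary network can reach.

We obtain the following results.
\begin{itemize}
\item \emph{Feasibility:} If the compositions whose residue curves are not flat form a connected dense set, then a finite network performs any task exactly (Theorem~\ref{thm:feas}).
\item \emph{Minimum Heat:} If in addition every isotherm contains a point where the residue curve bends, then $Q(\tau)=Q_{\rm th}(\tau)$ for every task (Theorem~\ref{thm:main}). Neither ideal behavior nor constant molar overflow is assumed.
\item \emph{Applications:} We solve \eqref{prob} for ideal mixtures with any number of components. The thermodynamic bound is exact for $n\ge3$ but not for $n=2$. We also give an azeotropic family in which an entrainer of any volatility works.
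\end{itemize}
These are existence results. They do not bound the number of stages or the recycle flows needed to come close to the infimum.

Two ideas are borrowed. Obtaining entropy-like functions from a cone of processes by the Hahn--Banach theorem is due to Feinberg and Lavine \cite{feinberg}. The symmetry relations in Section~\ref{sec:rigid} are analogous to the overdetermined conditions for entropies of conservation laws \cite{lax}.

Section~\ref{sec:model} gives the model and the two theorems. Section~\ref{sec:dual} develops the dual problem and proves the formula for the minimum heat. Section~\ref{sec:app} contains the applications, and Section~\ref{sec:concl} concludes. Feasibility is proved in the Appendix.

Bold letters denote vectors, and $[r]_+=\max\{r,0\}$. The set of compositions is the open simplex $\X=\{\bx\in\mathbb R^n: x_i>0,\ \sum_ix_i=1\}$. Interiors, closures, and boundaries are relative to $\X$. A tangent vector is a vector in $\mathbb R^n$ whose entries sum to zero. For a tangent field $\bv$, we write $\partial_{\bv}$ for the derivative along $\bv$, so $\partial_{\bv}\bx=\bv$. The Lie bracket is $[\bu,\bv]$.

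\section{Distillation Networks}
\label{sec:model}

\subsection{Mixture Model}

Fix the pressure. A mixture is described by smooth functions of the liquid composition $\bx\in\X$:
\begin{itemize}
\item the boiling temperature $T(\bx)$;
\item the equilibrium vapor composition $\by(\bx)\in\X$;
\item the molar enthalpies $h^L(\bx)$ and $h^V(\bx)$ of the two phases;
\item the vector $\bmm(\bx)$ of chemical potentials divided by $T$.
\end{itemize}
The infimum and supremum of $T$ satisfy $0<T_{\min}<T_{\max}<\infty$. Put $\vartheta=-1/T$, which increases with $T$, and
\begin{equation}
\bX=(\bx,h^L),\quad \bY=(\by,h^V),\quad \bp=(\bmm,\vartheta).
\end{equation}
The molar entropies of the liquid and the vapor are $-\bp\cdot\bX$ and $-\bp\cdot\bY$.

We assume throughout that the phases are stable. This means, first, that Gibbs's tangent plane criterion holds: for all $\bx,\bx'\in\X$,
\begin{equation}
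\label{tangent}
\begin{aligned}
\bp(\bx)\cdot\bX(\bx')&\le \bp(\bx')\cdot\bX(\bx'),\\
\bp(\bx)\cdot\bY(\bx')&\le \bp(\bx')\cdot\bY(\bx').
\end{aligned}
\end{equation}
Second, the liquid Gibbs energy has a positive Hessian along isotherms: for every tangent vector $\bv\ne\bm0$,
\begin{equation}
\label{strict}
\partial_{\bv}\vartheta=0\quad\Longrightarrow\quad \bv\cdot\partial_{\bv}\bmm>0.
\end{equation}

The segment from $\bx$ to $\by(\bx)$ is a \emph{tie line}. The integral curves of the field
\begin{equation}
\be(\bx)=\by(\bx)-\bx
\end{equation}
are the \emph{residue curves}, traversed against their usual direction. The zeros of $\be$ are the azeotropes in $\X$. Let $\U=\{\bx:\be(\bx)\ne\bm0\}$.

\subsection{Network Model}

For each $\bx\in\X$, introduce three symbols. The symbol $\mathsf L_{\bx}$ is a mole of saturated liquid with state $\bX(\bx)$. The symbol $\mathsf V_{\bx}$ is a mole of saturated vapor with state $\bY(\bx)$. The symbol $\mathsf H_{\bx}$ is a unit of heat at the stage whose liquid has composition $\bx$. Symbols of the first two kinds are \emph{streams}, and $\bZ(\sigma)=(\bz(\sigma),h(\sigma))$ denotes the state of a stream $\sigma$.

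Let $\mathcal W$ be the space of finite linear combinations of symbols. Positive coefficients stand for outputs and negative coefficients for inputs. There are four kinds of units.
\begin{itemize}
\item A \emph{stage} at $\bx$ is a vector $L\mathsf L_{\bx}+V\mathsf V_{\bx}-\sum_kw_k\sigma_k-q\mathsf H_{\bx}$, where $L,V,w_k\ge0$, $q\in\mathbb R$, the $\sigma_k$ are streams, and
\begin{equation}
\label{balance}
L\bX(\bx)+V\bY(\bx)=\sum_kw_k\bZ(\sigma_k)+(\bm0,q).
\end{equation}
\item An \emph{exchanger} is $\mathsf H_{\bx'}-\mathsf H_{\bx}$, where $T(\bx')<T(\bx)$.
\item A \emph{heater} is $\mathsf H_{\bx}$.
\item A \emph{cooler} is $-\mathsf H_{\bx}$.
\end{itemize}
Equation \eqref{balance} is the mass and energy balance. Trays, flash drums, mixers, reboilers, and condensers are all stages.

A \emph{network} is a finite nonnegative combination of units. Its \emph{cost} is the total coefficient of the heaters, and it \emph{performs} $\tau$ if its sum is $\tau$. In that case the supply of each stream equals the demand for it, so the units can be connected by splitters and pipes. Stages at the same $\bx$ add up to a single stage. Thus heat moves between distinct stages only across a strictly positive temperature difference.

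Let $\mathcal W_0$ be the subspace of those $\tau\in\mathcal W$ that conserve every component, i.e., $\sum_\sigma\tau_\sigma\bz(\sigma)=\bm0$, where the sum is over streams. Every unit lies in $\mathcal W_0$. For $\tau\in\mathcal W_0$, let $Q(\tau)$ be the infimum of the costs of the networks that perform $\tau$. A \emph{task} is an element of $\mathcal W_0$ without heat symbols. Products may be arbitrarily pure, and complete separation is understood as a limit.

\subsection{Feasibility}

Call $\bx$ \emph{spanning} if the vectors $\bx,\partial_{\be}\bx,\partial_{\be}^2\bx,\ldots$ span $\mathbb R^n$. When $\by$ is real analytic, this says that the residue curve through $\bx$ lies in no hyperplane of $\X$. The spanning points form an open set $\Omega\subseteq\U$.

\begin{theorem}[Feasibility]
\label{thm:feas}
If $\Omega$ is connected and dense in $\X$, then every $\tau\in\mathcal W_0$ is performed by some network.
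\end{theorem}
\begin{IEEEproof}
The proof is given in the Appendix.
\end{IEEEproof}

\begin{remark}
\label{rem:straight}
Some hypothesis is needed, because of the obstruction in \cite{doherty}. Suppose that a hyperplane $\bd\cdot\bx=0$ meets $\X$ and that no tie line has its ends strictly on opposite sides of it. Then no stage increases the total of $|\bd\cdot\bz(\sigma)|$ over its streams. Hence a feed on the hyperplane cannot be split into products off it.
\end{remark}

\subsection{Minimum Heat}

Call $\bx$ \emph{curved} if $\be$ and $\partial_{\be}\by$ are linearly independent at $\bx$. Since $\partial_{\be}\be=\partial_{\be}\by-\be$, this says that the residue curve has nonzero curvature at $\bx$. Curved points can exist only when $n\ge3$.

\begin{theorem}[Minimum Heat]
\label{thm:main}
Suppose that $\Omega$ is connected and dense, and that every temperature in $(T_{\min},T_{\max})$ is the boiling temperature of some curved point. Then $Q(\tau)=Q_{\rm th}(\tau)$ for every task $\tau$.
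\end{theorem}

The next section proves this theorem.

\section{Connection to Price Systems}
\label{sec:dual}

\subsection{Price Interpretation of the Minimum Heat}

We assign prices $a(\bx)$, $b(\bx)$, and $t(\bx)$ to $\mathsf L_{\bx}$, $\mathsf V_{\bx}$, and $\mathsf H_{\bx}$. This defines a linear functional $\Lambda$ on $\mathcal W$. We call $\Lambda$ a \emph{price system} if two conditions hold. The first is
\begin{equation}
\label{heatprice}
0\le t\le1,\qquad t(\bx')\le t(\bx)\ \text{ if }T(\bx')<T(\bx).
\end{equation}
The second is that for each $\bx$ there is a vector $\bnu(\bx)=(\bet(\bx),t(\bx))$ such that, for all $\bx'$,
\begin{equation}
\label{support}
\bnu(\bx)\cdot\bX(\bx')\le a(\bx'),\quad
\bnu(\bx)\cdot\bY(\bx')\le b(\bx'),
\end{equation}
with equality in both when $\bx'=\bx$. No regularity of $a$, $b$, or $\bnu$ is assumed.

\begin{proposition}[Duality]
\label{prop:dual}
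Every price system satisfies $\Lambda\le Q$ on $\mathcal W_0$. If $Q$ is finite on $\mathcal W_0$, then for each $\tau\in\mathcal W_0$ some price system has $\Lambda(\tau)=Q(\tau)$.
\end{proposition}
\begin{IEEEproof}
Take the inner product of \eqref{balance} with $\bnu(\bx)$ and use \eqref{support}. This shows that $\Lambda\le0$ on every stage. By \eqref{heatprice}, $\Lambda\le0$ on exchangers and coolers, and $\Lambda\le1$ on heaters. The first claim follows.

Networks can be added and scaled, so $Q$ is a nonnegative sublinear function. If it is finite, the Hahn--Banach theorem gives a linear $\Lambda\le Q$ on $\mathcal W_0$ with $\Lambda(\tau)=Q(\tau)$. Extend $\Lambda$ linearly to $\mathcal W$. Applying $\Lambda\le Q$ to heaters, coolers, and exchangers gives \eqref{heatprice}.

To obtain \eqref{support}, fix $\bx$ and put $r(\sigma)=\Lambda(\sigma)-t(\bx)h(\sigma)$. For $\bu$ in the open positive orthant, define
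\[
\psi(\bu)=\inf\Big\{\sum_kw_kr(\sigma_k):\sum_kw_k\bz(\sigma_k)=\bu,\ w_k\ge0\Big\}.
\]
This function is convex, positively homogeneous, and never $+\infty$. Since $\Lambda\le0$ on the stages at $\bx$ with $L=V=1$,
\[
\psi(\bx+\by(\bx))=r(\mathsf L_{\bx})+r(\mathsf V_{\bx}).
\]
So $\psi$ is finite at a point of its open domain. It is therefore finite everywhere and has a subgradient $\bet(\bx)$ at that point. By homogeneity, $\bet(\bx)\cdot\bu\le\psi(\bu)$, with equality at $\bu=\bx+\by(\bx)$. Hence $\bet(\bx)\cdot\bz(\sigma)\le r(\sigma)$ for every stream, with equality for $\mathsf L_{\bx}$ and $\mathsf V_{\bx}$. This is \eqref{support}.
\end{IEEEproof}

\subsection{Gibbs--Duhem Equations for Prices}

The left sides of \eqref{tangent} are maximized over $\bx$ at $\bx=\bx'$. Differentiating gives the Gibbs--Duhem equations
\begin{equation}
\label{GD}
\bX\cdot\partial_{\bv}\bp=\bY\cdot\partial_{\bv}\bp=0.
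\end{equation}
Subtracting them with $\bv=\be$ gives $\be\cdot\partial_{\be}\bmm+(h^V-h^L)\partial_{\be}\vartheta=0$. Together with \eqref{strict}, this shows that
\begin{equation}
\label{transverse}
\partial_{\be}\vartheta\ne0\quad\text{on }\U.
\end{equation}
Every price system obeys the same equations in a weak sense. Let $I=(-1/T_{\min},-1/T_{\max})$. By \eqref{transverse}, $\vartheta(\U)\subseteq I$.

\begin{proposition}
\label{prop:local}
For any price system, $a$ and $b$ are locally Lipschitz on $\X$, and $\bnu$ is measurable and locally bounded on $\U$. There is a nondecreasing $F:I\to[0,1]$ with $t=F(\vartheta)$ almost everywhere on $\U$. For every smooth tangent field $\bv$,
\begin{equation}
\label{GDprice}
\bX\cdot\partial_{\bv}\bnu=\bY\cdot\partial_{\bv}\bnu=0
\end{equation}
in the sense of distributions on $\U$.
\end{proposition}
\begin{IEEEproof}
Let $\bx$ range over a compact subset of the interior of a simplex with vertices $\bu_1,\ldots,\bu_n\in\X$. Then $\bx=\sum_kw_k\bu_k$ with weights bounded away from zero. By \eqref{support}, each $\bet(\bx)\cdot\bu_k$ is bounded above. For any fixed $\bx_0$, we also have $a(\bx)\ge\bnu(\bx_0)\cdot\bX(\bx)$. Hence
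\[
\sum_kw_k\,\bet(\bx)\cdot\bu_k=a(\bx)-t(\bx)h^L(\bx)
\]
is bounded below. Thus every $\bet(\bx)\cdot\bu_k$ is bounded, and $\bnu$ is locally bounded on $\X$.

Next, \eqref{support} gives $a(\bx)-a(\bx')\le\bnu(\bx)\cdot(\bX(\bx)-\bX(\bx'))$. So $a$ is locally Lipschitz, and likewise $b$. The function $\bx'\mapsto a(\bx')-\bnu(\bx)\cdot\bX(\bx')$ has a minimum at $\bx$, and so does the corresponding function for $b$. By Rademacher's theorem, almost everywhere
\begin{equation}
\label{envelope}
\partial_{\bv}a=\bnu\cdot\partial_{\bv}\bX,\qquad
\partial_{\bv}b=\bnu\cdot\partial_{\bv}\bY.
\end{equation}

Define $F(r)=\sup\{t(\bx):\vartheta(\bx)<r\}$. By \eqref{heatprice}, if $\vartheta(\bx)\in I$, then $t(\bx)$ lies between $F(\vartheta(\bx))$ and the right limit of $F$ at $\vartheta(\bx)$. The function $F$ has at most countably many jumps, and the level sets of $\vartheta$ in $\U$ are null by \eqref{transverse}. Hence $t=F(\vartheta)$ almost everywhere on $\U$.

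Now $a=\bnu\cdot\bX$ and \eqref{envelope} express $\bet$ almost everywhere on $\U$ through measurable functions. Finally, differentiate $a=\bnu\cdot\bX$ and $b=\bnu\cdot\bY$ as distributions and subtract \eqref{envelope}. This gives \eqref{GDprice}.
\end{IEEEproof}

\subsection{Rigidity of Price Systems}
\label{sec:rigid}

We now show that \eqref{GDprice} has no solutions beyond the thermodynamic ones. Below, distributions are only differentiated and multiplied by smooth functions.

\begin{proposition}[Rigidity]
\label{prop:rigid}
Under the hypotheses of Theorem~\ref{thm:main}, for every price system there are constants $c_0,c_1\in\mathbb R$ and $\bze\in\mathbb R^n$ such that $F(r)=c_0+c_1r$ and
\begin{equation}
\label{form}
\begin{aligned}
a&=\bze\cdot\bx+c_0h^L+c_1\,\bp\cdot\bX,\\
b&=\bze\cdot\by+c_0h^V+c_1\,\bp\cdot\bY.
\end{aligned}
\end{equation}
\end{proposition}
\begin{IEEEproof}
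\emph{Step 1: Symmetry relations.} By \eqref{transverse}, $\vartheta$ can serve as a local coordinate on $\U$. Hence $c=F'(\vartheta)$ is a well-defined distribution on $\U$, and
\[
\partial_{\bv}t=c\,\partial_{\bv}\vartheta,\qquad
\partial_{\bv}c=F''(\vartheta)\,\partial_{\bv}\vartheta.
\]
For a smooth tangent field $\bv$, define
\begin{equation}
\bde(\bv)=\partial_{\bv}\bet-c\,\partial_{\bv}\bmm,
\end{equation}
so that $\partial_{\bv}\bnu-c\,\partial_{\bv}\bp=(\bde(\bv),0)$. Equations \eqref{GD} and \eqref{GDprice} give
\begin{equation}
\label{orth}
\bx\cdot\bde(\bv)=\by\cdot\bde(\bv)=0.
\end{equation}

Apply $\partial_{\bu}$ to $\bX\cdot\partial_{\bv}\bnu=0$, exchange $\bu$ and $\bv$, and subtract. The second derivatives combine to $\bX\cdot\partial_{[\bu,\bv]}\bnu=0$, which leaves
\[
\partial_{\bu}\bX\cdot\partial_{\bv}\bnu=\partial_{\bv}\bX\cdot\partial_{\bu}\bnu.
\]
The same identity holds with $\bY$ in place of $\bX$, with $\bp$ in place of $\bnu$, or with both. Subtracting $c$ times the identities for $\bp$ from those for $\bnu$, we get
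\begin{align}
\bu\cdot\bde(\bv)&=\bv\cdot\bde(\bu),\label{symL}\\
\partial_{\bu}\by\cdot\bde(\bv)&=\partial_{\bv}\by\cdot\bde(\bu).\label{symV}
\end{align}

The vector $\bx$ and the tangent vectors together span $\mathbb R^n$. So \eqref{orth} and \eqref{symL} imply, for any smooth tangent field $\bw$,
\begin{equation}
\label{kernel}
\bw\cdot\bde(\bv)=0\ \text{ for all }\bv\quad\Longrightarrow\quad\bde(\bw)=\bm0.
\end{equation}
By \eqref{orth}, this applies to $\bw=\be$. Using also \eqref{symV} with $\bu=\be$, we obtain on all of $\U$
\begin{equation}
\label{two}
\bde(\be)=\bm0,\qquad \partial_{\be}\by\cdot\bde(\bv)=0\ \text{ for all }\bv.
\end{equation}

\emph{Step 2: The price of heat is affine in $1/T$.} Work near a curved point. Put $\bm f=\partial_{\be}\by$ and
\[
\bw=\bm f-\frac{\partial_{\bm f}\vartheta}{\partial_{\be}\vartheta}\,\be.
\]
This tangent field is nonzero and satisfies $\partial_{\bw}\vartheta=0$, so $\partial_{\bw}c=0$. By \eqref{orth} and \eqref{two}, $\bw\cdot\bde(\bv)=0$ for all $\bv$. By \eqref{kernel}, $\bde(\bw)=\bm0$. Thus
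\[
\partial_{\bw}\bet=c\,\partial_{\bw}\bmm,\qquad
\partial_{\be}\bet=c\,\partial_{\be}\bmm.
\]
Apply $\partial_{\be}$ to the first equation and $\partial_{\bw}$ to the second, and subtract. The result is
\[
\bde([\be,\bw])=(\partial_{\be}c)\,\partial_{\bw}\bmm.
\]
The inner product of the left side with $\bw$ is zero. Therefore
\[
F''(\vartheta)\,(\partial_{\be}\vartheta)\,(\bw\cdot\partial_{\bw}\bmm)=0.
\]
The last two factors are smooth, and they are nonzero by \eqref{transverse} and \eqref{strict}. So $F''$ vanishes near the value of $\vartheta$ at any curved point. These values cover $I$. Since $F$ is monotone, $F(r)=c_0+c_1r$ throughout $I$.

\emph{Step 3: The remaining term is constant.} Put $\bze=\bet-c_1\bmm$, so that $\bde(\bv)=\partial_{\bv}\bze$. By \eqref{two}, $\partial_{\be}\bze=\bm0$. Suppose that a smooth vector function $\bm g$ satisfies $\bm g\cdot\partial_{\bv}\bze=0$ for all $\bv$. Applying $\partial_{\be}$ gives
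\begin{align*}
0&=\partial_{\be}\bm g\cdot\partial_{\bv}\bze+\bm g\cdot\partial_{\bv}\partial_{\be}\bze+\bm g\cdot\partial_{[\be,\bv]}\bze\\
&=\partial_{\be}\bm g\cdot\partial_{\bv}\bze.
\end{align*}
By \eqref{orth}, we may start from $\bm g=\bx$. Hence $\partial_{\be}^k\bx\cdot\partial_{\bv}\bze=0$ for every $k\ge0$.

Near any point of $\Omega$, some $n$ of the vectors $\partial_{\be}^k\bx$ form a smooth basis. So all derivatives of $\bze$ vanish on $\Omega$. As $\Omega$ is connected, $\bze$ equals one constant almost everywhere on it. This gives \eqref{form} almost everywhere on $\Omega$. Since $\Omega$ is open and dense and $a,b$ are continuous, \eqref{form} holds on $\X$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Consider the triangle of pairs $(c_0,c_1)$ with
\begin{equation}
\label{triangle}
0\le c_0-c_1/T_{\min}\le c_0-c_1/T_{\max}\le1.
\end{equation}
Such a pair has $c_1\ge0$. By \eqref{tangent}, $\bnu=c_1\bp+(\bm0,c_0)$ then defines a price system. Its value on a task is $c_0\Delta H-c_1\Delta S$.

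Conversely, by Propositions~\ref{prop:local} and \ref{prop:rigid}, every price system has the form \eqref{form} with $(c_0,c_1)$ in the triangle. The term with $\bze$ contributes nothing on $\mathcal W_0$. By Theorem~\ref{thm:feas} and Proposition~\ref{prop:dual}, $Q(\tau)$ is therefore the maximum of $c_0\Delta H-c_1\Delta S$ over \eqref{triangle}. The three vertices give the three entries of \eqref{Qth}.
\end{IEEEproof}

\begin{remark}
Since $F$ is continuous, $t(\bx)=c_0-c_1/T(\bx)$ whenever $\vartheta(\bx)\in I$. The same proof thus gives
\[
Q(\mathsf H_{\bx}-\mathsf H_{\bx'})=\frac{1/T(\bx')-1/T(\bx)}{1/T_{\min}-1/T_{\max}}
\]
for $T_{\min}<T(\bx')<T(\bx)<T_{\max}$. In other words, the mixture itself can act as a nearly reversible heat pump driven by heat. A physical precedent is the refrigerator of von Platen and Munters \cite{platen}, which uses a third fluid to run at one pressure.
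\end{remark}

\section{Applications}
\label{sec:app}

We treat three classes of mixtures. The first reaches the thermodynamic bound. The second shows that the curvature hypothesis cannot be dropped. The third concerns feasibility in the presence of an azeotrope.

\subsection{Ideal Multicomponent Mixtures}

\subsubsection{Background}
Consider one mole of saturated liquid $\bz$ with relative volatilities $\alpha_1>\cdots>\alpha_n=1$. For complete separation, the Petlyuk arrangement needs the boil-up \cite{halvorsen}
\begin{equation}
\label{VP}
V_{\rm P}=\max_{j<n}\sum_{i\le j}\frac{\alpha_iz_i}{\alpha_i-\theta_j},
\end{equation}
where $\theta_j\in(\alpha_{j+1},\alpha_j)$ solves $\sum_i\alpha_iz_i/(\alpha_i-\theta_j)=0$.

\subsubsection{Problem Formulation}
Let $\lambda$ be the common latent heat and $R$ the gas constant. The ideal model has $h^L=0$, $h^V=\lambda$, $m_i=R\ln x_i$, and
\begin{equation}
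\label{ideal}
y_i=\frac{\alpha_ix_i}{\kappa},\qquad \frac1T=\frac1{T_0}+\frac R\lambda\ln\kappa,
\end{equation}
where $\kappa=\sum_i\alpha_ix_i$ and $T_0>0$. In this model,
\begin{align*}
\bp(\bx)\cdot\bX(\bx')&=R\sum_ix_i'\ln x_i,\\
\bp(\bx)\cdot\bY(\bx')&=R\sum_iy_i(\bx')\ln\frac{y_i(\bx)}{\alpha_i}-\frac{\lambda}{T_0}.
\end{align*}
So \eqref{tangent} is Gibbs's inequality. Condition \eqref{strict} holds because $\bv\cdot\partial_{\bv}\bmm=R\sum_iv_i^2/x_i$.

\subsubsection{Solution}
The hypotheses of Theorem~\ref{thm:main} hold at every point.

\begin{proposition}
\label{prop:ideal}
For an ideal mixture with $n\ge3$, $Q(\tau)=Q_{\rm th}(\tau)$ for every task. If one mole of liquid $\bz$ is separated into liquids whose purities tend to one, then
\begin{equation}
\label{sharp}
Q(\tau)\longrightarrow\lambda\,\frac{-\sum_iz_i\ln z_i}{\ln(\alpha_1/\alpha_n)}.
\end{equation}
\end{proposition}
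\begin{IEEEproof}
Up to a positive scalar factor and a regular change of parameter, the residue curve through $\bx$ is $s\mapsto(x_ie^{\alpha_is})_i$. Hence $\bx,\partial_{\be}\bx,\ldots,\partial_{\be}^k\bx$ have the same span as the vectors $(\alpha_i^jx_i)_i$ with $0\le j\le k$. By the Vandermonde determinant, this span has dimension $\min\{k+1,n\}$. So every point is spanning and curved, and Theorem~\ref{thm:main} applies.

For the stated task, $\Delta H=0$ and $\Delta S\to R\sum_iz_i\ln z_i$. Also $1/T_{\min}-1/T_{\max}=(R/\lambda)\ln(\alpha_1/\alpha_n)$. This gives \eqref{sharp}.
\end{IEEEproof}

\subsubsection{Numerical Comparison}
Take volatilities $(4,2,1)$ and an equimolar feed. The roots in \eqref{VP} are $2\pm2/\sqrt7$, and $V_{\rm P}\approx1.366$. Formula \eqref{sharp} gives $Q/\lambda\to\ln3/\ln4\approx0.792$, which is $42\%$ lower.

The gap grows with $n$. Let $\alpha_i=2^{n-i}$ and $z_i=1/n$. The term $j=n-1$ of \eqref{VP} exceeds $1-1/n$. In contrast, the limit of $Q/\lambda$ is $(\log_2n)/(n-1)$, which tends to zero.

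\subsection{Ideal Binary Mixtures}

\subsubsection{Background}
A binary column is limited by its pinch \cite{underwood}. Since $\X$ is now a segment, there are no curved points. We show that the pinch then survives arbitrary recycling and heat exchange.

\subsubsection{Problem Formulation}
Use \eqref{ideal} with volatilities $(\alpha,1)$, and identify a composition with its light fraction. For $z\in(0,1)$, define $\bk_z\in\mathbb R^3$ by
\[
\bk_z\cdot(u,1-u,h)=h-\lambda\,\frac{u-z}{y(z)-z}.
\]
For a task $\tau$, put $\Lambda_z(\tau)=\sum_\sigma\tau_\sigma[\bk_z\cdot\bZ(\sigma)]_+$.

\subsubsection{Solution}
These functionals give the exact value.

\begin{proposition}
\label{prop:binary}
For an ideal binary mixture and any task,
\[
Q(\tau)=\max\Big\{0,\ \Delta H,\ \sup_{0<z<1}\Lambda_z(\tau)\Big\}.
\]
\end{proposition}
\begin{IEEEproof}
Both $\bk_z\cdot\bX(x)$ and $\bk_z\cdot\bY(x)$ have the sign of $z-x$. Also $T$ decreases in $x$, and the last entry of $\bk_z$ is $1$. Hence $\bnu(x)=\bk_z\mathbf 1\{x<z\}$ defines a price system with value $\Lambda_z(\tau)$. The constant choices $\bnu=(\bm0,0)$ and $\bnu=(\bm0,1)$ give the values $0$ and $\Delta H$. This proves the lower bound.

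Since $\Omega=\U=\X$, Theorem~\ref{thm:feas} and Proposition~\ref{prop:dual} give a price system with $\Lambda(\tau)=Q(\tau)$. The vectors orthogonal to $\bX(x)$ and $\bY(x)$ are the multiples of $\bk_x$. So \eqref{GDprice} says that $\bnu'=\bk_x\,t'$.

Take an open interval $J$, with closure in $(0,1)$, that contains the labels of all streams in $\tau$. On $J$, $\rho=-t'$ is a nonnegative measure, and almost everywhere
\[
\bnu(x)=(\bze,t_0)+\int_J\bk_z\mathbf 1\{x<z\}\,\rho(dz).
\]
Here $t_0\ge0$ and $t_0+\rho(J)\le1$ by \eqref{heatprice}. Take inner products with $\bX(x)$ and $\bY(x)$, and use the continuity of $a$ and $b$. This yields $\Lambda(\tau)=t_0\Delta H+\int_J\Lambda_z(\tau)\rho(dz)$, which proves the upper bound.
\end{IEEEproof}

\subsubsection{Numerical Comparison}
For complete separation of a mole of liquid $z$, $\Lambda_z(\tau)$ tends to $\lambda(z+1/(\alpha-1))$. This is the minimum duty of an ordinary column. With $\alpha=2$ and $z=1/2$, every network therefore needs at least $1.5\lambda$ in the limit.

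Now add a trace of a third component of intermediate volatility. By Proposition~\ref{prop:ideal}, the minimum tends to $\lambda$ as the trace vanishes. The two results are consistent, since the recycles may be rich in a component that is scarce in the feed.

\subsection{Azeotropic Mixtures}

\subsubsection{Background}
By Remark~\ref{rem:straight}, a binary azeotrope cannot be split at one pressure. The usual remedy is a third component, called an entrainer, whose choice is guided by the shape of the residue curve map \cite{doherty,laroche}.

\subsubsection{Problem Formulation}
We consider ternary mixtures with real analytic $\by$. An explicit family is given by the excess Gibbs energy $RTAx_1x_2$, where $0<|A|<2$. Its activity coefficients are
\[
(\gamma_1,\gamma_2,\gamma_3)=e^{-Ax_1x_2}\,(e^{Ax_2},e^{Ax_1},1).
\]
Replace $x_i$ by $\gamma_ix_i$ in the formulas for $m_i$, $y_i$, and $\kappa$ in the ideal model. Allow any positive $\alpha_1\ne\alpha_2$ and any positive $\alpha_3$, and choose $T_0$ so that $1/T$ has a positive infimum. Components $1$ and $2$ form an azeotrope when $|\ln(\alpha_1/\alpha_2)|<|A|$.

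This mixture is stable. Indeed, $\bmm$ is the gradient of the homogeneous extension of $R(\sum_ix_i\ln x_i+Ax_1x_2)$. For a tangent vector $\bv\ne\bm0$,
\[
\sum_i\frac{v_i^2}{x_i}+2Av_1v_2\ge\Big(\sum_i|v_i|\Big)^2-2|A|\,|v_1v_2|>0.
\]
This gives \eqref{strict} and the first line of \eqref{tangent}. The second line holds as in the ideal case.

\subsubsection{Solution}
Any amount of curvature suffices.

\begin{proposition}
If a ternary mixture has real analytic $\by$, finitely many azeotropes in $\X$, and no straight residue arc in $\X$, then every task is feasible. This holds for the family above, for every $\alpha_3$.
\end{proposition}
\begin{IEEEproof}
By analyticity, a point of $\U$ that is not spanning lies on a straight residue arc. So $\Omega=\U$ is a triangle with finitely many points removed, and Theorem~\ref{thm:feas} applies.

In the explicit family, an azeotrope in $\X$ solves $\alpha_1e^{Ax_2}=\alpha_2e^{Ax_1}=\alpha_3$. There is at most one. Suppose that a residue arc lies on the line $\bd\cdot\bx=0$, with tangent direction $\bu\ne\bm0$. Then $\bd\cdot\by=0$ on the arc, that is,
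\[
d_1\alpha_1x_1e^{Ax_2}+d_2\alpha_2x_2e^{Ax_1}+d_3\alpha_3x_3=0.
\]
Along the line, these terms are affine functions times exponentials with rates $Au_2$, $Au_1$, and $0$. Terms with different rates cannot cancel, so all nonzero terms have the same rate. Also $\bd$ has entries of both signs. There are three cases.
\begin{itemize}
\item If all $d_i\ne0$, then $u_1=u_2=0$, so $\bu=\bm0$.
\item If $d_2=0$, then $u_2=0$ and $u_1=-u_3$. Since $d_1d_3<0$ and $\bd\cdot\bu=0$, again $\bu=\bm0$. The case $d_1=0$ is symmetric.
\item If $d_3=0$, then $u_1=u_2\ne0$. So $d_1=-d_2$ and $x_1=x_2$ on the arc, which forces $\alpha_1=\alpha_2$.
\end{itemize}
Each case is a contradiction.
\end{IEEEproof}

\section{Conclusion}
\label{sec:concl}

We have determined what finite networks of equilibrium stages can do at a single pressure, for mixtures with nondegenerate residue curves. Every separation is feasible. With three or more components, the first and second laws are the only limits on the external heat. For ideal mixtures the minimum heat is now known for every number of components and every task. The main remaining question is quantitative: how many stages, and how much recycle, are needed to come within a given margin of the limit?

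\appendix[Proof of Theorem~\ref{thm:feas}]

For $0<\theta<1$, write $\bx_\theta=(1-\theta)\bx+\theta\by(\bx)$. Call $\D\subseteq\X$ \emph{saturated} if $\bx_\theta\in\D$ for some $\theta$ implies $\bx,\by(\bx)\in\D$.

We use the following observation twice. Let $\bx(s)$, $0\le s\le s_0$, solve $\dot{\bx}=\be(\bx)$. Let $g$ be locally Lipschitz and affine on each tie line. Suppose that $g\ge0$ at the points $\bx(s)$ and $\by(\bx(s))$. The right derivative of $g(\bx(s))$ is $g(\by)-g(\bx)\ge-g(\bx)$. So $e^sg(\bx(s))$ is nondecreasing, and
\begin{equation}
\label{back}
g(\bx(s_0))=0\ \Longrightarrow\ g(\bx(s))=0\ \text{ on }[0,s_0].
\end{equation}

\emph{Step 1: A saturated convex set $\D$ with nonempty interior equals $\X$.} If $\bx$ is interior to $\D$, then $\bx_\theta\in\D$ for small $\theta$, so $\by(\bx)\in\D$. By continuity, $\by$ maps $\overline{\D}$ into itself.

Let $\bx\in\partial\D$. Then $\bx_\theta\in\overline{\D}$ for all $\theta$. If some $\bx_\theta$ were interior, then $\bx'_\theta\in\D$ for all $\bx'$ near $\bx$. Saturation would put all these $\bx'$ in $\D$, which is impossible. Hence $\bx+\theta\be(\bx)\in\partial\D$ for all $\theta\in(0,1)$.

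Nagumo's theorem \cite{nagumo} states that a closed set is forward invariant under a locally Lipschitz field $\be$ if, at each of its points $\bx$, the distance from $\bx+\theta\be(\bx)$ to the set is $o(\theta)$ as $\theta\downarrow0$. So the curve $\bx(s)$ starting at $\bx$ stays in $\partial\D$ on some interval $[0,s_0]$ with $s_0>0$.

Choose $\bd\ne\bm0$ with $\bd\cdot\bx'\ge0$ on $\overline{\D}$ and $\bd\cdot\bx(s_0)=0$. By \eqref{back}, $\bd\cdot\bx(s)=0$ on $[0,s_0]$, so $\bx$ is not spanning. Thus $\Omega$ misses $\partial\D$. Being dense, $\Omega$ meets the interior of $\D$. Being connected, it lies in $\D$. So $\D$ is dense and convex, and therefore $\D=\X$.

\emph{Step 2: An infeasible task gives a convex function.} Heaters and coolers can supply or remove any heat. A single stage converts $\mathsf V_{\bx}$ into $\mathsf L_{\by(\bx)}$, and another converts it back. It is therefore enough to treat tasks made of liquids, using two operations:
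\begin{itemize}
\item mixing several liquids into one;
\item splitting two moles of liquid $\bx_{1/2}$ into one mole each of the liquids $\bx$ and $\by(\bx)$.
\end{itemize}

Suppose that a liquid task $\tau$ is not a finite nonnegative combination of these operations. Choose a closed simplex $\Sigma\subset\X$ whose interior contains the compositions in $\tau$. Let $\bu_1,\ldots,\bu_n$ be its vertices and $\bx^\circ$ an interior point.

Let $\F\subset\X$ be a finite set containing these vertices and the compositions in $\tau$. Form $\F^+$ by adding $\by(\bx)$ and $\bx_{1/2}$ for every $\bx\in\F$. The mixings within $\F^+$ and the splits indexed by $\F$ generate a polyhedral cone that does not contain $\tau$. By Farkas's lemma, some function $f$ on $\F^+$ has positive total on $\tau$ and nonpositive total on each of these operations.

Let $\varphi_{\F}$ be the lower convex envelope of $f$, equal to $+\infty$ outside the convex hull of $\F^+$. The mixing inequalities show that $\varphi_{\F}=f$ on $\F^+$. The splitting inequalities read $f(\bx)+f(\by(\bx))\le2f(\bx_{1/2})$. By convexity, $\varphi_{\F}$ is then affine on the tie line of each $\bx\in\F$.

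Affine functions have total zero on $\tau$, so $\varphi_{\F}$ is not affine on $\Sigma$. Subtract a supporting affine function at $\bx^\circ$ and rescale, so that
\begin{equation}
\label{normal}
\varphi_{\F}\ge0,\quad\varphi_{\F}(\bx^\circ)=0,\quad\max_k\varphi_{\F}(\bu_k)=1.
\end{equation}

Order the sets $\F$ by inclusion. By Tychonoff's theorem, a subnet of $(\varphi_{\F})$ converges pointwise to some $\varphi:\X\to[0,\infty]$. Addition and multiplication by positive constants are continuous on $[0,\infty]$. Hence $\varphi$ is convex, satisfies \eqref{normal}, and obeys
\begin{equation}
\label{tie}
\varphi(\bx_\theta)=(1-\theta)\varphi(\bx)+\theta\varphi(\by(\bx))
\end{equation}
for all $\bx\in\X$ and $0<\theta<1$.

\emph{Step 3: No such function exists.} The set $\{\varphi<\infty\}$ is convex, contains $\Sigma$, and is saturated by \eqref{tie}. By Step~1, $\varphi$ is finite on $\X$. It is therefore locally Lipschitz.

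Take an arc $\bx(s)$, $0\le s\le s_0$, that starts at a spanning point, with $s_0>0$. Let $\ell$ be a supporting affine function of $\varphi$ at $\bx(s_0)$, and put $g=\varphi-\ell\ge0$. By \eqref{back}, $g$ vanishes on the arc. The arc spans $\mathbb R^n$, so the convex set $\{g=0\}$ has nonempty interior. This set is saturated by \eqref{tie}, so it equals $\X$ by Step~1.

Thus $\varphi$ is affine. It is nonnegative and vanishes at $\bx^\circ$, so it is identically zero. This contradicts \eqref{normal} and proves the theorem.

\end{document}
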